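\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Amenability of amalgamated free products]{A complete answer to the amenability question for amalgamated free products of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when an amalgamated free product of arbitrary $\sigma$-finite von Neumann algebras is amenable, and when it is amenable relative to the amalgam or to the free components. The criterion is algebraic and involves only the two given inclusions. Consequently amenability does not depend on the conditional expectations, and it passes to every von Neumann algebra generated by the two components over the amalgam.
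\end{abstract}

\maketitle

\section{Introduction}

A plain free product of two non-trivial von Neumann algebras is amenable only when both are $2$-dimensional. This is contained in Ueda's complete analysis of free products \cite{U11}. In \cite{U13} he began the corresponding project for amalgamated free products $(M,E)=(M_1,E_1)\star_N(M_2,E_2)$, asking about factoriality, type, fullness and non-amenability. On the last question he showed that $M$ is not amenable if $N$ is of type I, $M_1$ is diffuse relative to $N$ in a suitable sense, and $M_2\supseteq N$ is entirely non-trivial \cite[Theorems 4.8, 4.13]{U13}. Houdayer and Vaes independently obtained a similar result \cite[Theorem 5.8]{HV}, and further sufficient conditions come from \cite{HR,HI}. As far as we know, exact answers have been available only for special amalgams. Over a Cartan subalgebra the question is one about trees in measured equivalence relations \cite{Ad,JKL,TT}, and for hyperfinite tracial algebras over an atomic amalgam $M$ can be computed algorithmically \cite{Dy11,Re}. The purpose of this paper is to settle the question with no restriction on $N$, on the types, or on the conditional expectations.

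Call an inclusion $P\supseteq Q$ \emph{quadratic} if $Q$ is the fixed-point algebra of an automorphism $\beta$ of $P$ with $\beta^2=\id$. Call the triple $M_1\supseteq N\subseteq M_2$ \emph{elementary} if there are central projections $a_1,a_2,b$ of $N$ with sum $1$ such that
\[
a_iM_i(a_i+b)=Na_i\quad\text{and}\quad bM_ib\supseteq Nb\ \text{ is quadratic}\qquad(i=1,2).
\]
We prove that \emph{$M$ is amenable if and only if $M_1$ and $M_2$ are amenable and the triple is elementary}. The same holds for amenability relative to $N$. Both statements come from Theorem \ref{T-main}, which assumes nothing about $M_1,M_2$ and says that the triple is elementary exactly when $M$ is amenable relative to $\{M_1,M_2\}$. The criterion does not mention $E_1,E_2$. In fact, once $M$ is amenable, so is \emph{every} von Neumann algebra generated by normal representations of $M_1$ and $M_2$ that agree on $N$.

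The shape of the criterion comes from the Bass--Serre tree. The projection $b$ marks the edges on an invariant line, and $a_1,a_2$ orient the other edges towards this line, a vertex or an end. In the proof we evaluate a conditional expectation onto $M$ at the projections onto the two `half-trees' of the Fock space, a device familiar from \cite{Oz,BH}. This gives positive operators $h_1+h_2=1$ in $N'\cap M$. If they lie in $N$, then cutting them at $1/2$ gives the partition, in the manner of the classical barycenter argument on trees \cite{Ad,JKL}. The difficulty is that in general they do not, because $E_i$ can be arbitrarily unbalanced on $N'\cap M_i$. We treat the elements of $N'\cap M_i$ as mirrors. A path running between two mirrors produces words that commute with $N$, and these words carry a trace even when $M$ is of type III. An estimate modeled on Haagerup's inequality \cite{Ha,RX} shows that such words cannot branch, however unbalanced the $E_i$ are. We apply this to the two words given by the two Temperley--Lieb diagrams on four points, and the quadratic relation follows.

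Section 2 collects preliminaries and a calculus for spaces of words. Section 3 contains the analysis just described. In section 4 we prove the main theorem and derive consequences, among them a finite test for finite dimensional algebras and an application to groups acting on trees. We do not treat factoriality or fullness, and we locate the amenable direct summand of a non-amenable $M$ only when $N'\cap M_i=\cZ(N)$.

We write $\cZ(P)$ and $P^p$ for the center and the set of projections of $P$, $c_e^P$ for the central support of $e\in P^p$, and $s(x)$ for the support of $x\geq0$. Amenable means injective. The letters $i,j$ denote elements of $\{1,2\}$, and $i':=3-i$.

\section{Amalgamated Free Product von Neumann Algebras}

Let $M_1\supseteq N\subseteq M_2$ be unital inclusions of $\sigma$-finite von Neumann algebras with faithful normal conditional expectations $E_i:M_i\to N$, and put $M_i^\circ:=\mathrm{Ker}(E_i)$. A \emph{word} is a non-empty product whose letters are taken alternately from $M_1^\circ$ and $M_2^\circ$. The amalgamated free product $M$ is generated by $M_1$ and $M_2$. It carries a faithful normal conditional expectation $E:M\to N$ that extends $E_1,E_2$ and vanishes on all words. For the standard facts recalled below see \cite{U99} and \cite[\S2]{U13}.

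Fix a faithful normal state $\chi$ on $N$ and set $\varphi:=\chi\circ E$. Let $\cH$, $\xi_0$, $J$, $\Delta$, $\sigma_t$ be the associated GNS space, cyclic vector and modular objects. Each $\sigma_t$ preserves $N$, $M_i$ and $M_i^\circ$, and there is a $\varphi$-preserving conditional expectation $E_{M_i}:M\to M_i$. The algebra
\[
\cC:=N'\cap M_\varphi
\]
contains $\cZ(N)$, and $\varphi$ is a trace on it. Moreover
\begin{equation}\label{E-C}
E(\cC)=\cZ(N),\qquad E_{M_i}(\cC)\subseteq\cC,\qquad E(tx)=E(xt)\quad(t\in\cC,\ x\in M).
\end{equation}
The last identity holds because $\varphi(ntx)=\varphi(tnx)=\varphi(nxt)$ for all $n\in N$.

Words of different lengths, or beginning on different sides, give orthogonal vectors in $\cH$. Let $\Pi_i$ be the projection onto the closed span of the vectors $w\xi_0$, where $w$ is a word beginning in $M_i^\circ$, and put $F_i:=1-\Pi_i$. Then $\Pi_i$ commutes with $N$, $\Delta^{it}$ and $JM_{i'}J$, and
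\begin{equation}\label{E-F}
\Pi_{i'}\leq F_i,\qquad F_ixF_i=E(x)F_i\quad(x\in M_i).
\end{equation}

For a von Neumann subalgebra $Q\subseteq M$ put $\langle M,Q\rangle:=JQ'J$. One says that $M$ is \emph{amenable relative to $Q$} if there is a conditional expectation, not necessarily normal, from $\langle M,Q\rangle$ onto $M$ \cite{Po,AD}. Equivalently, there is one from $Q'$ onto $M'$. This then holds in every normal unital representation of $M$, since each is a reduction of an amplification of the standard one. We say that $M$ is \emph{amenable relative to $\{M_1,M_2\}$} if there is a conditional expectation from $\langle M,M_1\rangle\oplus\langle M,M_2\rangle$ onto the diagonal copy of $M$. This is implied by amenability, and by amenability relative to any one of $N$, $M_1$, $M_2$.

The construction of $M$ provides a unitary $L^2(M_i)\otimes_NF_i\cH\to\cH$, $x\xi_0\otimes\eta\mapsto x\eta$, which intertwines the left $M_i$-actions and the right $M_{i'}$-actions. Hence $X\mapsto X\otimes1$ is a unital $*$-homomorphism
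\begin{equation}\label{E-pi}
\pi_i:\langle M_i,N\rangle\longrightarrow\langle M,M_{i'}\rangle\quad\text{with}\quad\pi_i(x)=x\quad(x\in M_i).
\end{equation}

For a finite family $x=(x_k)$ in $M$, write $G(x):=[E(x_k^*x_l)]_{k,l}$ for its Gram matrix.

\begin{definition}
An $N$--$N$ subbimodule $L\subseteq M$ is a \emph{space of type $(i,j)$} if, for all $x,y\in L$,
\[
F_ixF_j=0,\qquad F_jx^*yF_j=E(x^*y)F_j,\qquad F_ixy^*F_i=E(xy^*)F_i.
\]
\end{definition}

In this case $L^*$ is of type $(j,i)$. By \eqref{E-F}, $M_i^\circ$ is of type $(i,i)$.

\begin{lemma}\label{L-type}
{\rm(1)} If $L$ is of type $(i,j)$ and $L'$ is of type $(j',k)$, then the $\sigma$-weakly closed span of $LL'$ is of type $(i,k)$, and
\begin{equation}\label{E-prod}
E\big((xx')^*yy'\big)=E\big(x'^*E(x^*y)y'\big)\qquad(x,y\in L,\ x',y'\in L').
\end{equation}

{\rm(2)} If $x=(x_k)$ is a finite family in a space of type $(i,j)$, then $\sum_kx_kF_jx_k^*\leq\|G(x)\|\,\Pi_i$. If it is a finite family in $M_i$, then $\sum_kx_kF_ix_k^*\leq\|G(x)\|$.
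\end{lemma}

\begin{proof}
(1) For $x'\in L'$ we have $x'F_k=\Pi_{j'}x'F_k=F_jx'F_k$. Hence $F_ixx'F_k=0$ and
\[
F_k(xx')^*yy'F_k=F_kx'^*E(x^*y)y'F_k=E\big(x'^*E(x^*y)y'\big)F_k.
\]
Compressing to $\overline{N\xi_0}\subseteq F_k\cH$ gives \eqref{E-prod}. The same computation applies to $L'^*L^*$. The defining identities pass to the closed span by separate $\sigma$-weak continuity.

(2) The row $X=(x_kF_j)_k$ satisfies $X^*X=G(x)F_j$, and its range lies in $\Pi_i\cH$. The second statement follows likewise from \eqref{E-F}.
\end{proof}

\section{Technical Results}

\subsection{Quadratic inclusions}
Recall that a unital inclusion $P\supseteq Q$ is \emph{quadratic} if $Q=P^\beta$ for a $*$-automorphism $\beta$ with $\beta^2=\id$. We allow $\beta=\id$. The basic examples are $\mathbb{C}^2\supseteq\mathbb{C}$, $M_2(\mathbb{C})\supseteq\mathbb{C}^2$ and $Q\rtimes(\mathbb{Z}/2)\supseteq Q$.

\begin{lemma}\label{L-quad}
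Let $P\supseteq Q$ be a unital inclusion of von Neumann algebras on a Hilbert space $\cK$.

{\rm(1)} If $F$ is a linear projection from $P$ onto $Q$ such that $\beta:=2F-\id$ is completely positive, then $\beta$ is a $*$-automorphism, and so $P\supseteq Q$ is quadratic.

{\rm(2)} If $P\supseteq Q$ is quadratic, then so is $Q'\supseteq P'$.
\end{lemma}

\begin{proof}
(1) The map $\beta$ is unital, $\beta^2=\id$, and its fixed points are $Q$. Applying the Schwarz inequality twice gives $x^*x\geq\beta(\beta(x)^*\beta(x))\geq x^*x$. Thus $\beta(x)^*\beta(x)=\beta(x^*x)$.

(2) Put $X:=\{x\in P\mid\beta(x)=-x\}$, so that $P=Q+X$, $X^*=X$ and $XX\subseteq Q$. The span of $XX$ is an ideal of $Q$. Hence the projection $z$ onto $[X\cK]=[XX\cK]$ lies in $\cZ(Q)$. For $T\in Q'$ define $\gamma(T):=T$ on $(1-z)\cK$, and $\gamma(T)x\eta:=xT\eta$ for $x\in X$, $\eta\in\cK$. Since $T$ commutes with the positive matrices $[x_k^*x_l]$, this is a well-defined operator of norm at most $\|T\|$. One checks directly that $\gamma$ is a unital $*$-endomorphism of $Q'$. For $x,y\in X$ we have $\gamma^2(T)xy=x\gamma(T)y=xyT=Txy$, so $\gamma^2=\id$. Finally, $\gamma(T)=T$ if and only if $T$ commutes with $X$.
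\end{proof}

For a projection $p\in\cC\cap M_i$ put
\[
K_p:=pM_ip\cap M_i^\circ.
\]
This is a self-adjoint, $\sigma$-weakly closed $N$--$N$ bimodule, invariant under every $\sigma_t$. If $0\leq y\in pM_ip$, then $E(y)\leq\|y\|E(p)$ with $E(p)$ central in $N$, and so $E(y)\in NE(p)$. Also $nE(p)=0$ implies $np=0$ for $n\in N$. Therefore $pM_ip=Np\oplus K_p$ as vector spaces.

\begin{lemma}\label{L-alg}
Suppose that there are $\lambda\in\cZ(N)$ and a positive $\rho\in\cC\cap pM_ip$ such that
\[
E(y_1y_2)\,y_3=\lambda\,y_1E(y_2y_3),\qquad y_1y_2=\rho\,E(y_1y_2)\qquad(y_1,y_2,y_3\in K_p).
\]
Then $pM_ip\supseteq Np$ is quadratic.
\end{lemma}

\begin{proof}
Write $\rho=\rho_0p+v$ with $\rho_0\in\cZ(N)$ and $v=v^*\in K_p\cap\cC$. By \eqref{E-C}, $\kappa(y):=E(vy)=E(yv)$ defines a $*$-preserving $N$--$N$ bimodule map $K_p\to N$. The first hypothesis with $y_1=y_2=y_3=v$ gives $(1-\lambda)vE(v^2)=0$, and hence $\lambda v=v$. So for $y,z\in K_p$ we have $\kappa(y)z=vE(yz)$. Taking adjoints gives $y\kappa(z)=vE(yz)$, and applying $\kappa$ gives $\kappa(y)\kappa(z)=\kappa(v)E(yz)$.

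Define $\beta(np+y):=(n+\kappa(y))p-y$ for $n\in N$, $y\in K_p$. This is a $*$-preserving $N$--$N$ bimodule map with $\beta^2=\id$, and its fixed points are $Np$. It is multiplicative, because
\[
\beta(y)\beta(z)=\big(\kappa(v)p-2v+\rho\big)E(yz)=\beta(\rho)E(yz)=\beta(yz).\qedhere
\]
\end{proof}

\subsection{Boundary pairs}
The next notion is a substitute for an invariant probability measure on a compactified tree.

\begin{definition}
A \emph{boundary pair} consists of positive elements $h_1,h_2\in\cC$ with $h_1+h_2=1$ such that, for finite families $x=(x_k)$,
\begin{align}
\textstyle\sum_kx_kh_ix_k^*&\leq\|G(x)\|&&\text{if $x$ is a family in $M_i$},\label{E-B1}\\
\textstyle\sum_kx_kh_jx_k^*&\leq\|G(x)\|\,h_{i'}&&\text{if $x$ is a family in a space of type $(i,j)$}.\label{E-B2}
\end{align}
\end{definition}

\begin{proposition}\label{P-pair}
If $M$ is amenable relative to $\{M_1,M_2\}$, then a boundary pair exists.
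\end{proposition}

\begin{proof}
The conditional expectations from $\mathcal{B}:=\langle M,M_1\rangle\oplus\langle M,M_2\rangle$ onto $M$ form a non-empty convex set, compact in the point-$\sigma$-weak topology. The group $\mathbb{R}$ acts on this set by $\Phi\mapsto\sigma_{-t}\circ\Phi\circ\mathrm{Ad}(\Delta^{it}\oplus\Delta^{it})$. Let $\Phi$ be a fixed point, given by the Markov--Kakutani theorem. The projections $Q_1:=\Pi_2\oplus F_1$ and $Q_2:=F_2\oplus\Pi_1$ belong to $\mathcal{B}$, have sum $1$, and commute with $N$ and $\Delta^{it}\oplus\Delta^{it}$. Thus $h_i:=\Phi(Q_i)\in\cC$. Since $\Pi_{i'}\oplus\Pi_{i'}\leq Q_i\leq F_i\oplus F_i$, Lemma \ref{L-type} (2) gives \eqref{E-B1} and \eqref{E-B2} with $Q_1,Q_2$ in place of $h_1,h_2$. Now apply $\Phi$.
\end{proof}

The following lemma handles the part where the $h_i$ can be replaced by elements of $N$. Its first step is a Pimsner--Popa inequality \cite{PP}.

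\begin{lemma}\label{L-central}
Let $u\in\cZ(N)^p$, and let $g_1,g_2\in\cZ(N)$ be positive with $g_1+g_2=u$. Assume that $\sum_kx_kg_ix_k^*\leq\|G(x)\|$ for all finite families $x$ in $M_i$, $i=1,2$. Put $a_i:=1_{(1/2,1]}(g_i)$ and $b:=1_{\{1/2\}}(g_1)$. Then $a_1+a_2+b=u$, $a_iM_i^\circ(a_i+b)=0$, and $bM_ib\supseteq Nb$ is quadratic.
\end{lemma}

\begin{proof}
Put $P:=(a_i+b)M_i(a_i+b)$. As $g_i\geq(a_i+b)/2$, every finite row $x$ over $P$ satisfies $\|x\|^2\leq2\|G(x)\|$. Applying this to the row $x(G(x)+\varepsilon)^{-1/2}$ and letting $\varepsilon\searrow0$, we get $[x_k^*x_l]\leq2G(x)$. So $\beta:=2E-\id$ is completely positive on $P$, and it is an automorphism by Lemma \ref{L-quad} (1). Restricting $\beta$ shows that $bM_ib\supseteq Nb$ is quadratic.

Let $\varepsilon>0$ and $a:=1_{[1/2+\varepsilon,1]}(g_i)$. Suppose that $y\in aM_i^\circ(a_i+b)$ has norm $1$. Since $\beta(y)=-y$, we have $y^*y\in N$, so the family $(1,y)$ has a Gram matrix of norm $1$. Thus $g_i+\frac12yy^*\leq g_i+yg_iy^*\leq1$. Compressing by $a$ gives $yy^*\leq1-2\varepsilon$, which is absurd. Hence $aM_i^\circ(a_i+b)=0$ for every $\varepsilon$.
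\end{proof}

\subsection{Loops do not branch}
\emph{In the rest of this section we fix a boundary pair $(h_1,h_2)$.}

A \emph{loop of side $i$} is a self-adjoint $r\in\cC$ lying in a space of type $(i,i)$. Its \emph{support} is $e_r:=s(E(r^2))\in\cZ(N)$, so that $r=re_r$. We call $r$ \emph{normalized} if $E(r^2)=e_r$. Every non-zero loop becomes a non-zero normalized loop after multiplication by a suitable element of $\cZ(N)$. A finite sum of loops of side $i$ with mutually orthogonal supports is again a loop of side $i$.

\begin{proposition}\label{P-branch}
Let $e\in\cZ(N)^p$. Suppose that $x_1,x_2\in\cC$ lie in a common space of type $(i,i)$ and satisfy $E(x_k^*x_l)=\delta_{kl}e$. Suppose also that $r$ is a loop of side $i'$ with $E(r^2)=e$. Then $e=0$.
\end{proposition}

\begin{proof}
Let $W_n\subseteq\cC$ be the family of the $2^n$ products $t_1\cdots t_n$ with $t_m\in\{x_1r,x_2r\}$. By Lemma \ref{L-type} (1) it lies in a space of type $(i,i')$, and its Gram matrix is $e$ times the identity matrix. By \eqref{E-C} the family of adjoints has the same Gram matrix. Therefore \eqref{E-B2} gives
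\begin{equation}\label{E-small}
\sum_{w\in W_n}wh_{i'}w^*\leq1,\qquad\sum_{w\in W_n}w^*h_iw\leq1,
\end{equation}
and Lemma \ref{L-type} (2) gives $\|w\Pi_i\|\leq\|wF_{i'}\|\leq1$ and $\|F_iw\|\leq1$ for $w\in W_n$.

Each $t\in W_1$ satisfies $F_it\Pi_i=0$, that is, $\Pi_it-t\Pi_i=\Pi_itF_i$. Hence, for $w=t_1\cdots t_n$,
\[
w=F_iw+w\Pi_i+\sum_{m=1}^n(t_1\cdots t_{m-1}\Pi_i)\,t_m\,(F_it_{m+1}\cdots t_n).
\]
It follows that $\|w\|\leq2+Cn$, where $C:=\max(\|x_1r\|,\|x_2r\|)$.

Now write $vw=vh_{i'}w+vh_iw$ for $v,w\in W_n$. Since $\varphi$ is a trace on $\cC$ and $h_j^2\leq h_j$,
\[
\varphi(e)=\|vw\|_\varphi^2\leq2\|w\|^2\varphi(vh_{i'}v^*)+2\|v\|^2\varphi(w^*h_iw).
\]
Summing over $v,w$ and using \eqref{E-small}, we obtain $4^n\varphi(e)\leq4\cdot2^n(2+Cn)^2$ for all $n$. Thus $e=0$.
\end{proof}

\subsection{The part between two mirrors}
For $S\subseteq M$ let $\mathrm{l}(S)$ be the least $e\in\cZ(N)^p$ with $ex=x$ for all $x\in S$, and put $\mathrm{r}(S):=\mathrm{l}(S^*)$. If $S$ is a right $N$-module, then $\mathrm{r}(S)=\bigvee_{y\in S}s(E(y^*y))$, because this supremum is invariant under the unitaries of $N$. Define increasing sequences in $\cZ(N)^p$ by
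\[
R_i^0:=\mathrm{l}(\cC\cap M_i^\circ),\qquad R_i^{n+1}:=R_i^0\vee\mathrm{l}(M_i^\circ R_{i'}^n),
\]
and set $R_i:=\sup_nR_i^n$ and $R:=R_1R_2$. One should think of $R_i$ as the set of edges from which a mirror can be reached by leaving on side $i$. By construction
\begin{equation}\label{E-R}
(1-R_i)M_i^\circ R_{i'}=0=R_{i'}M_i^\circ(1-R_i).
\end{equation}
Two inductions below use the following consequence of the definitions and \eqref{E-R}.
\begin{itemize}
\item[($*$)] If $e\in\cZ(N)^p$ satisfies $0\neq e\leq R_i^{n+1}$ and $eR_i^0=0$, then $e':=\mathrm{r}(eM_i^\circ R_{i'}^n)$ satisfies $0\neq e'\leq R_{i'}^n$. If moreover $e\leq R$, then $e'\leq R$.
\end{itemize}
Put $\bar h_i:=E_{M_i}(h_i)\in\cC\cap M_i$. Applying $E_{M_i}$ shows that \eqref{E-B1} also holds for $\bar h_i$.

\begin{lemma}\label{L-supp}
We have $s(\bar h_i)\geq R_{i'}$.
\end{lemma}

\begin{proof}
We first claim that, for every non-zero central projection $e\leq R_j$, there is a word $w$ beginning and ending in $M_j^\circ$ with $ewe\neq0$. We may assume that $e\leq R_j^n$, and we induct on $n$ for both values of $j$. If $eR_j^0\neq0$, take $w\in\cC\cap M_j^\circ$ with $ew\neq0$. Otherwise let $e'$ be given by ($*$). By induction there is a word $w'=e'w'e'\neq0$ beginning and ending in $M_{j'}^\circ$. For $y\in eM_j^\circ$, \eqref{E-prod} shows that $yw'=0$ if and only if $s(E(y^*y))w'=0$. These supports have supremum at least $e'$, so $yw'\neq0$ for some $y\in eM_j^\circ$. In the same way $z(yw')^*\neq0$ for some $z\in eM_j^\circ$. Then $w:=yw'z^*$ proves the claim.

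Let $q:=1-s(\bar h_i)\in\cC\cap M_i$. Then $qh_i=0$, and hence $q\leq h_{i'}$. If $w$ is a word beginning and ending in $M_{i'}^\circ$, then \eqref{E-B2} gives $wqw^*\leq\|w\|^2h_i$, and therefore $qwq=0$. Expand $qwq$ using $q=E(q)+(q-E(q))$. The four resulting terms give mutually orthogonal vectors, so $E(q)wE(q)=0$. By the claim $s(E(q))R_{i'}=0$, that is, $qR_{i'}=0$.
\end{proof}

\begin{lemma}\label{L-theta}
Let $p\in\cC\cap M_i$ be a projection with $p\leq C\bar h_i$ for some $C>0$. Then there is a family $(m_k)$ in $K_p$ such that $\sum_km_km_k^*\leq C$, $E(m_k^*m_l)=0$ for $k\neq l$, each $E(m_k^*m_k)$ is a projection, and
\begin{equation}\label{E-basis}
y=\sum_km_kE(m_k^*y)\qquad(y\in K_p).
\end{equation}
The map $\Theta(t):=\sum_km_ktm_k^*$ sends $\cC$ into $\cC$, and sends loops of side $i'$ to loops of side $i$. If $t$ is a loop of side $i'$, and $t,w$ lie in a common space of type $(i',i')$, then
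\begin{equation}\label{E-theta}
E\big(\Theta(t)\,ywz\big)=E\big(yE(tw)z\big)\qquad(y,z\in K_p).
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal family of non-zero elements $m_k\in K_p$ with the stated Gram matrix. Since $m_k=m_kp$, inequality \eqref{E-B1} for $\bar h_i$ gives $\sum_km_km_k^*\leq C$. For $y\in K_p$ the column $(E(m_k^*y))_k$ is bounded by Bessel's inequality, so the sum in \eqref{E-basis} converges $\sigma$-strongly in $K_p$. The difference $y_0$ of the two sides satisfies $E(m_k^*y_0)=0$ for all $k$. If $y_0\neq0$, we could enlarge the family by $y_0f(E(y_0^*y_0))$, where $f(\tau)=\tau^{-1/2}1_{[\varepsilon,\infty)}(\tau)$ and $\varepsilon$ is small. This proves \eqref{E-basis}.

Let $m$ and $\tilde m$ be two such families, viewed as bounded rows. Then $\tilde m=mU$ and $m=\tilde mU^*$ with the contractive matrix $U=[E(m_k^*\tilde m_l)]$ over $N$. So for $t\in N'\cap M$ we get $\tilde mt\tilde m^*=mtU\tilde m^*=mtm^*$. Applying this to $\tilde m=um$, with $u$ a unitary of $N$, and to $\tilde m=\sigma_\tau(m)$ shows that $\Theta(\cC)\subseteq\cC$. If $t$ is a loop of side $i'$, then $\Theta(t)$ lies in the closed span of $K_ptK_p$, which is of type $(i,i)$. Finally, by \eqref{E-prod} and because $t$ commutes with $N$,
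\[
E\big(\Theta(t)ywz\big)=\sum_kE\big(m_kE(tE(m_k^*y)w)z\big)=\sum_kE\big(m_kE(m_k^*y)E(tw)z\big),
\]
and \eqref{E-basis} gives \eqref{E-theta}.
\end{proof}

\begin{lemma}\label{L-loops}
For $i=1,2$ there is a sequence of normalized loops of side $i$ whose supports increase to $R$.
\end{lemma}

\begin{proof}
By Lemma \ref{L-supp} the projections $p_m:=R\,1_{[1/m,1]}(\bar h_i)$ increase to $R$. For $y\in RM_i^\circ R$ the elements $E(p_m)p_myp_m-E(p_myp_m)p_m$ of $K_{p_m}$ converge $\sigma$-strongly to $y$. Thus $\bigcup_mK_{p_m}$ is dense in $RM_i^\circ R$.

By a maximality argument and $\sigma$-finiteness, it suffices to show that every non-zero central projection $e\leq RR_i^n$ dominates the support of a non-zero loop of side $i$. We induct on $n$ for both values of $i$. If $eR_i^0\neq0$, use a non-zero self-adjoint element of $e(\cC\cap M_i^\circ)$. Otherwise let $e'\leq R$ be given by ($*$). By induction there is a non-zero normalized loop $r$ of side $i'$ with $e_r\leq e'$. Then $eM_i^\circ e_r\neq0$, and so $eK_pe_r\neq0$ for some $p=p_m$. Take $(m_k)$ and $\Theta$ for this $p$. By \eqref{E-theta} the loop $x:=e\Theta(r)$ satisfies $E(x^2)=\sum_kE(em_ke_rm_k^*e)$. This is non-zero, since by \eqref{E-basis} not all $em_ke_r$ vanish.
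\end{proof}

We now come to the main technical fact.

\begin{proposition}\label{P-core}
The inclusion $RM_iR\supseteq NR$ is quadratic for $i=1,2$.
\end{proposition}

\begin{proof}
Let $r$ be a normalized loop of side $i'$, and let $p\in\cC\cap M_i$ be a projection with $p\leq e_r$ and $p\leq C\bar h_i$ for some $C$. We first show that $pM_ip\supseteq Np$ is quadratic. Write $K:=K_p=e_rK_pe_r$, take $(m_k)$ and $\Theta$ from Lemma \ref{L-theta}, and put
\[
x:=\Theta(r),\qquad\lambda:=E(\Theta(1))\in\cZ(N)e_r,\qquad X_1:=xrx,\qquad X_2:=\Theta(rxr).
\]
Both $X_1$ and $X_2$ are self-adjoint elements of $\cC$. They lie in the closed span of $KrKrKrK$, which is of type $(i,i)$. By \eqref{E-theta} we have $E(x\,yrz)=E(yz)$ for $y,z\in K$. Together with \eqref{E-prod} and \eqref{E-theta}, this shows that for $Y=y_1ry_2ry_3ry_4$ with $y_1,\dots,y_4\in K$,
\begin{equation}\label{E-TL}
E(X_1Y)=E(y_1y_2)E(y_3y_4),\qquad E(X_2Y)=E\big(y_1E(y_2y_3)y_4\big).
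\end{equation}
Since $X_1=\sum_k\sum_lm_krm_k^*rm_lrm_l^*$, it follows that
\[
E(X_1^2)=\lambda^2,\qquad E(X_2X_1)=\sum_{k,l}E\big(m_kE(m_k^*m_l)m_l^*\big)=\lambda.
\]
Thus $X:=\lambda X_2-X_1$ satisfies $E(XX_1)=0$ and $X=Xs(\lambda)$.

Suppose that $X\neq0$. Then both $\lambda$ and $E(X^2)$ are bounded below on some non-zero central projection $e\leq e_r$. The elements $\lambda^{-1}eX_1$, $E(X^2)^{-1/2}eX$ and the loop $er$ then contradict Proposition \ref{P-branch}. Hence $X_1=\lambda X_2$.

By \eqref{E-TL}, the element $d:=E(y_1y_2)y_3-\lambda y_1E(y_2y_3)$ of $K$ therefore satisfies $E(dy_4)=0$ for all $y_4\in K$. Taking $y_4=d^*$ gives $d=0$. Using this and \eqref{E-basis}, we get for $y,z\in K$
\[
yz=\sum_km_kE(m_k^*y)z=\sum_km_k\lambda m_k^*E(yz)=\Theta(\lambda)E(yz).
\]
So Lemma \ref{L-alg} applies with $\rho=\Theta(\lambda)$, and $pM_ip\supseteq Np$ is quadratic.

Now let $r_m$ be normalized loops of side $i'$ with $e_{r_m}\nearrow R$, and put $p_m:=e_{r_m}1_{[1/m,1]}(\bar h_i)$. Then $p_m\nearrow R$ by Lemma \ref{L-supp}. Let $\beta_m$ be an involutive automorphism of $p_mM_ip_m$ with fixed points $Np_m$. As $n\mapsto np_m$ is an isomorphism from $Ns(E(p_m))$ onto $Np_m$, there is a linear contraction $T_m:RM_iR\to Ns(E(p_m))$ with
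\[
2T_m(y)p_m-p_myp_m=\beta_m(p_myp_m).
\]
Let $T$ be a point-$\sigma$-weak cluster point of $(T_m)$. It is a projection onto $NR$. Since $p_m\to R$ strongly, $2T-\id$ is a point-$\sigma$-weak limit of the completely positive maps $y\mapsto\beta_m(p_myp_m)$. Lemma \ref{L-quad} (1) completes the proof.
\end{proof}

\section{The Main Theorem and Its Consequences}

\begin{definition}
The triple $M_1\supseteq N\subseteq M_2$ is \emph{elementary} if there are $a_1,a_2,b\in\cZ(N)^p$ with $a_1+a_2+b=1$ such that, for $i=1,2$, we have $a_iM_i(a_i+b)=Na_i$ and $bM_ib\supseteq Nb$ is quadratic.
\end{definition}

The first requirement is equivalent to $a_iM_i^\circ(a_i+b)=0$, whichever $E_i$ is used. It does not force the inclusions to be small. For instance, let $\mathbb{F}_2=\langle g_1,g_2\rangle$ act on its boundary with a quasi-invariant measure, and put $N=L^\infty(\partial\mathbb{F}_2)$ and $M_i=N\rtimes\langle g_i\rangle$. This triple is elementary, with $b=0$ and $a_i$ the indicator of the infinite reduced words not beginning with $g_i^{\pm1}$.

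By a \emph{joint representation} we mean a pair of normal unital $*$-representations of $M_1$ and $M_2$ on one Hilbert space that agree on $N$. No freeness is required. We omit the representations from the notation.

\begin{theorem}\label{T-main}
For any amalgamated free product $(M,E)=(M_1,E_1)\star_N(M_2,E_2)$ of $\sigma$-finite von Neumann algebras, the following are equivalent.
\begin{itemize}
\item[(i)] $M$ is amenable relative to $\{M_1,M_2\}$.
\item[(ii)] The triple $M_1\supseteq N\subseteq M_2$ is elementary.
\item[(iii)] In every joint representation there is a unital completely positive map $\Psi:M_1'\oplus M_2'\to M_1'\cap M_2'$ with $\Psi(T\oplus T)=T$ for all $T\in M_1'\cap M_2'$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Take a boundary pair by Proposition \ref{P-pair}, and let $R_1,R_2,R$ be as in \S3.4. Put $u:=(1-R_1)(1-R_2)$. The element $\bar h_i-E(h_i)$ lies in $\cC\cap M_i^\circ$, so it is annihilated by $u\leq1-R_i^0$. Hence $g_i:=\bar h_iu=E(h_i)u$ lies in $\cZ(N)$. We have $g_i\leq\bar h_i$ and $g_1+g_2=u$, so Lemma \ref{L-central} gives a partition $u=\tilde a_1+\tilde a_2+\tilde b$. Set
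\[
a_i:=R_{i'}(1-R_i)+\tilde a_i,\qquad b:=R+\tilde b.
\]
These projections have sum $1$. Also $a_i\leq1-R_i$ and $a_i+b=R_{i'}+\tilde a_i+\tilde b$. By \eqref{E-R},
\[
a_iM_i^\circ(a_i+b)=\tilde a_iM_i^\circ(\tilde a_i+\tilde b)=0,\qquad bM_ib=RM_iR\oplus\tilde bM_i\tilde b.
\]
The inclusion $bM_ib\supseteq Nb$ is quadratic by Proposition \ref{P-core} and Lemma \ref{L-central}.

(ii) $\Rightarrow$ (iii): We may add the standard representation of $M$ as a direct summand and cut it off at the end. So we may assume that both representations are faithful. Let $\cK$ be the underlying space and put
\[
z_i:=1-c^{M_i}_{a_i+b}\leq a_{i'},\qquad q_i:=a_i+b+z_i.
\]
Then $q_i\in M_i$ has central support $1$, and $q_iM_iq_i=Na_i\oplus bM_ib\oplus M_iz_i$. The projections $b$, $z_1$, $z_2$ and $z_0:=1-b-z_1-z_2$ are mutually orthogonal and commute with $N$. Let $\cS$ be the commutant of
\[
N\cup bM_1b\cup bM_2b\cup M_1z_1\cup M_2z_2.
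\]
It contains $M_1'\cap M_2'$.

By Lemma \ref{L-quad} (2), the commutants $(bM_ib)'$ on $b\cK$ are the fixed-point algebras of two involutive automorphisms of $(Nb)'$. These generate a quotient of the infinite dihedral group. Averaging with an invariant mean therefore gives a conditional expectation $\mathcal{E}$ from $(Nb)'$ onto $(bM_1b)'\cap(bM_2b)'$. The formula
\[
\Psi_0(T_1\oplus T_2):=\mathcal{E}(T_1b)+T_1z_1+T_2z_2+z_0T_1z_0
\]
defines a unital completely positive map $M_1'\oplus M_2'\to\cS$, and $\Psi_0(T\oplus T)=T$ for $T\in M_1'\cap M_2'$. It remains to find a conditional expectation from $\cS$ onto $M_1'\cap M_2'$.

For $T\in\cS$ we have $Tq_i\in(q_iM_iq_i)'=M_i'q_i$. So there is a unique $\alpha_i(T)\in M_i'$ with $\alpha_i(T)q_i=Tq_i$, and $\alpha_i$ is a normal unital $*$-homomorphism. Since $b+z_{i'}\leq q_i$, the operator $\alpha_i(T)$ commutes with $bM_{i'}b$ and $M_{i'}z_{i'}$. Thus $\alpha_i(\cS)\subseteq\cS$.

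Suppose that $T=\alpha_1\alpha_2(T)$, and put $S:=\alpha_2(T)$. Then $Tq_1=Sq_1$ and $Sq_2=Tq_2$. As $q_1\vee q_2=1$, we get $T=S\in M_1'\cap M_2'$. Conversely, every element of $M_1'\cap M_2'$ is fixed by $\alpha_1\alpha_2$. Because $\alpha_1\alpha_2$ is normal, any point-$\sigma$-weak cluster point of the means $\frac1n\sum_{k=1}^n(\alpha_1\alpha_2)^k$ is a conditional expectation onto its fixed points, as required.

(iii) $\Rightarrow$ (i): Apply (iii) on $\cH$ and conjugate by $J$.
\end{proof}

Here is the answer to the amenability question.

\begin{corollary}\label{C-main}
{\rm(1)} $M$ is amenable relative to $M_1$ if and only if the triple is elementary and $M_2$ is amenable relative to $N$.

{\rm(2)} $M$ is amenable relative to $N$ if and only if the triple is elementary and both $M_1$ and $M_2$ are amenable relative to $N$.

{\rm(3)} $M$ is amenable if and only if the triple is elementary and both $M_1$ and $M_2$ are amenable. In this case every joint representation generates an amenable von Neumann algebra.

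In particular, none of these properties of $M$ depends on $E_1$ and $E_2$.
\end{corollary}

\begin{proof}
In each case the property of $M$ implies (i) of Theorem \ref{T-main}, so the triple is elementary. If $\Phi:\langle M,M_{i'}\rangle\to M$ is a conditional expectation, then by \eqref{E-pi} the map $E_{M_i}\circ\Phi\circ\pi_i$ is a conditional expectation from $\langle M_i,N\rangle$ onto $M_i$. This gives necessity in (1), and also in (2), since $\langle M,M_{i'}\rangle\subseteq\langle M,N\rangle$. Necessity in (3) follows from the existence of $E_{M_i}$.

Conversely, let $\Psi$ be as in Theorem \ref{T-main} (iii). If $M_i$ is amenable relative to $N$, let $\mathcal{E}_i:N'\to M_i'$ be a conditional expectation on $\cH$. For (1) use $T\mapsto\Psi(T\oplus\mathcal{E}_2(T))$ on $M_1'$. For (2) use $T\mapsto\Psi(\mathcal{E}_1(T)\oplus\mathcal{E}_2(T))$ on $N'$. For (3), note that $M_1'\oplus M_2'$ is injective in any joint representation. Hence so is $M_1'\cap M_2'$, and so is its commutant.
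\end{proof}

The criterion becomes especially simple under mild non-triviality assumptions. Part (2) below, like the results of \cite{U13}, puts its essential hypothesis on one free component only, but $N$ is now arbitrary.

\begin{corollary}
{\rm(1)} Assume that $eM_ie\neq Ne$ for $i=1,2$ and all non-zero $e\in\cZ(N)^p$. (This holds if $N$ is a factor and $M_1\neq N\neq M_2$.) Then $M$ is amenable relative to $N$ if and only if both $M_1\supseteq N$ and $M_2\supseteq N$ are quadratic.

{\rm(2)} Assume that $M_2\neq N$, and that $eM_1e\supseteq Ne$ is not quadratic for any non-zero $e\in\cZ(N)^p$. Then $M$ is not amenable relative to $\{M_1,M_2\}$. In particular it is not amenable.
\end{corollary}

\begin{proof}
In (1) an elementary partition must have $a_1=a_2=0$. For the converse, quadratic inclusions are relatively amenable by Lemma \ref{L-quad} (2). In (2) an elementary partition must have $a_1=b=0$, which forces $M_2=N$.
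\end{proof}

Suppose next that $M_1,M_2,N$ are atomic, and let $I$ be the set of minimal central projections of $N$. For $e,f\in I$ put $d_i(e,f):=\dim(e_0M_if_0)$, where $e_0\leq e$ and $f_0\leq f$ are minimal projections of $N$. Thus $d_i=\Lambda_i^t\Lambda_i$, where $\Lambda_i$ is the inclusion matrix of $N\subseteq M_i$.

\begin{corollary}\label{C-atomic}
In the atomic case, $M$ is amenable if and only if there is a partition $I=A_1\sqcup A_2\sqcup B$ such that, for $i=1,2$,
\[
\sum_{f\in A_i\cup B}d_i(e,f)=1\quad(e\in A_i),\qquad\sum_{f\in B}d_i(e,f)\leq2\quad(e\in B).
\]
\end{corollary}

\begin{proof}
The first condition restates $a_iM_i(a_i+b)=Na_i$. The second says that each connected component of the Bratteli diagram of $Nb\subseteq bM_ib$ is a path of at most two simple edges. This is equivalent to the inclusion being quadratic. Indeed, an involutive automorphism of an atomic algebra either exchanges a factor summand with another one, or acts on it as conjugation by a self-adjoint unitary.
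\end{proof}

A $C^*$-algebra is nuclear if and only if all its representations generate amenable von Neumann algebras \cite{CE}. This gives the next result.

\begin{corollary}\label{C-groups}
{\rm(1)} Let $G=G_1*_HG_2$, where $G_1,G_2$ are second countable compact groups with a common open subgroup $H$. Then $L(G)$ is amenable if and only if the full group $C^*$-algebra $C^*(G)$ is nuclear. This happens exactly when the condition of Corollary \ref{C-atomic} holds for $I=\widehat H$ and $d_i(\sigma,\tau)=\dim\mathrm{Hom}_{G_i}(\mathrm{Ind}_H^{G_i}\sigma,\mathrm{Ind}_H^{G_i}\tau)$.

{\rm(2)} A reduced amalgamated free product of two finite dimensional $C^*$-algebras, with respect to faithful conditional expectations, is nuclear if and only if the full one is.
\end{corollary}

\begin{proof}
(1) By \cite[Proposition 2.22]{HR}, $L(G)=L(G_1)\star_{L(H)}L(G_2)$. As the $G_i$ are compact, every unitary representation of $G$ yields a joint representation of $L(G_1)$ and $L(G_2)$. Apply Corollaries \ref{C-main} (3) and \ref{C-atomic}.

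(2) If the reduced product is nuclear, then its weak closure $M$ is amenable, and Corollary \ref{C-main} (3) applies to every representation of the full product. The converse holds because nuclearity passes to quotients.
\end{proof}

A non-amenable $M$ may still have an amenable direct summand, and this summand does depend on $E_1,E_2$. It happens already for $\mathbb{C}^3\star\mathbb{C}^2$ \cite{Dy93}. The next proposition shows that relative commutants are the only cause. It applies to Cartan subalgebras and to irreducible subfactors.

\begin{proposition}
Assume that $N'\cap M_i=\cZ(N)$ for $i=1,2$. Then the largest amenable direct summand of $M$ is $Mu$, where $u$ is the largest projection in $\cZ(M_1)\cap\cZ(M_2)\cap N$ such that $M_1u$ and $M_2u$ are amenable and $M_1u\supseteq Nu\subseteq M_2u$ is elementary.
\end{proposition}

\begin{proof}
For a projection $u\in\cZ(M_1)\cap\cZ(M_2)\cap N$, the algebra $Mu$ is the amalgamated free product of the reduced triple. So by Corollary \ref{C-main} (3) it suffices to show that the largest central projection $z$ with $Mz$ amenable lies in $N$.

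By assumption $\zeta:=E(z)=E_{M_i}(z)$ for $i=1,2$, and so $\zeta\in\cZ(M)\cap N$. Put $u:=s(\zeta)\geq z$. The algebra $M_iu\cong M_iz$ is amenable, because $x\mapsto\zeta^{-1}E_{M_i}(x)z$ is a conditional expectation from $Mz$ onto $M_iz$. Choose an $M$-bimodular completely positive map $\Phi:B(\cH)\to Mz$ with $\Phi(1)=z$. Put $h_1:=\Phi(F_1)$ and $h_2:=\Phi(\Pi_1)$. These lie in $N'\cap M$, so $E_{M_i}(h_i)=E(h_i)\leq\zeta$. By Lemma \ref{L-type} (2), the elements $g_i:=\zeta^{-1}E(h_i)$ of $\cZ(N)u$ satisfy the hypotheses of Lemma \ref{L-central}. Hence the reduced triple is elementary and $Mu$ is amenable. Therefore $z=u$.
\end{proof}

\begin{remark}
After tensoring with $M_2(\mathbb{C})$, an HNN extension of von Neumann algebras becomes an amalgamated free product \cite{U08}. Hence Corollary \ref{C-main} also decides the amenability of HNN extensions.
\end{remark}

We close with a few comparisons. For $N=\mathbb{C}1$, Corollary \ref{C-main} (3) is Ueda's criterion quoted in the introduction. For a common Cartan subalgebra, an elementary partition amounts to an invariant choice of a vertex, an end or a (possibly degenerate) line in the Bass--Serre trees, as in \cite{Ad,JKL}. Tserunyan and Tucker-Drob \cite{TT} describe amenable treeings through the Radon--Nikodym cocycle, and we have no analogue of that description for general $N$. Corollary \ref{C-groups} (1) concerns a problem studied by Houdayer and Raum \cite{HR}. The representation theory of such groups has been taken further by Houdayer and Morando \cite{HM}, who use the case $N=\mathbb{C}1$ of the criterion. The structure theorems of Ioana \cite{Io} and Vaes \cite{Va} for tracial amalgamated free products have amenability relative to $N$ as one of their alternatives, and Corollary \ref{C-main} (2) decides this alternative for $M$ itself. An explicit description of the amenable summand of a non-elementary amalgamated free product, for arbitrary relative commutants $N'\cap M_i$, is not obtained here.

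\end{document}
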